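\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Bigons and Engel involutions]{Region crossing changes at bigons\\ and Engel involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A region crossing change at an alternating bigon is Nakanishi's $4$-move.
We show that its welded extension is an unknotting operation if and only if no finitely generated non-abelian simple group has a left $3$-Engel automorphism of order two, and that Nakanishi's conjecture implies both statements.
The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A local move is called an \textit{unknotting operation} if, together with its inverse and the Reidemeister moves, it reduces every knot to the trivial knot.
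A \textit{region crossing change} switches every crossing on the boundary of one region of a diagram.
Shimizu \cite{Sh} proved that it is an unknotting operation, even when no Reidemeister move is allowed.
Her proof uses whatever regions the diagram happens to have, and it is natural to ask which kinds of regions suffice on their own.

Let $R$ be a region whose closure is a disk with $n$ crossings on its boundary.
Give each of these crossings the sign $+$ if its over-strand sweeps out the corner of $R$ when turned counterclockwise, and the sign $-$ otherwise.
We call the resulting cyclic sequence of $n$ signs the \textit{shape} of $R$.
For a constant shape of length $n\ge 3$, the region crossing change is Aida's $n$-gon move, which is an unknotting operation \cite{Ai}.
The other shapes of these lengths behave in the same way:

\begin{prop}\label{shape}
For any fixed shape of length at least three, the region crossing change at regions of that shape is an unknotting operation.
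\end{prop}

A region crossing change at a monogon, or at a bigon of shape $(+,-)$, does not change the knot.
Thus only the alternating bigon is left.
There the region crossing change replaces two half twists by two opposite half twists, so it is the \textit{$4$-move}.
Nakanishi conjectured in 1979 that the $4$-move is an unknotting operation \cite[Problem 1.59]{Ki}.
The conjecture is known for knots with at most $12$ crossings \cite{DJKS} and for prime knots with at most $14$ crossings \cite{Ue}.
Askitas \cite{As} showed that $4$-moves can always trivialize the Alexander polynomial.

We will compare three questions.
The first concerns a group-theoretic invariant of $4$-moves.
Write $g^h=h^{-1}gh$.
A group $G$ with a conjugation-invariant generating set $D$ will be called \textit{admissible} if
\begin{equation}\label{law}
p^{\,rp}=p^{\,r^{-1}}=p^{\,rp^{-1}}\qquad\text{for all } p,r\in D .
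\end{equation}
Equivalently, $(pr)^2=(rp)^2$ for all $p,r\in D\cup D^{-1}$.
For a knot $K$, let $\mathcal R(K)$ be the largest admissible quotient of the knot group, where $D$ is the conjugacy class of a meridian.
Dabkowski and Sahi \cite{DS} introduced this invariant of $4$-moves.
Brittenham, Hermiller and Todd \cite{BHT} showed that it is cyclic for all $3$-bridge knots and for almost all alternating knots with at most $20$ crossings.
Is it always cyclic?

The second question is due to Graff \cite{Gr}.
He defined a local move on welded knots, the \textit{wink move}, which realizes the $4$-move and imposes the same relations \eqref{law}.
He asked whether it is an unknotting operation, and proved that it unknots the closures of algebraic virtual tangles.

The third question belongs to group theory.
Write $[g,h]=g^{-1}g^h$.
An element $a$ of a group is \textit{left $3$-Engel} if $[[[g,a],a],a]=1$ for all $g$.
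It is an open problem whether the normal closure of such an element is always locally nilpotent; see \cite{HT}.
This is true when $a$ has odd order \cite{JT}, and the problem for elements of finite order reduces to the case of order two \cite{HT,TT}.
We call an automorphism $a$ of a group $S$ left $3$-Engel if it is a left $3$-Engel element of $S\rtimes\langle a\rangle$.

Our main theorem identifies the first two questions with the case of simple groups in the third:

\begin{thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The wink move is an unknotting operation for welded knots.
\item[(ii)] The group $\mathcal R(K)$ is cyclic for every classical knot $K$.
\item[(iii)] No finitely generated non-abelian simple group has a left $3$-Engel automorphism of order two.
\end{itemize}
\end{thm}

\noindent The theorem can be used in both directions:

\begin{cor}\label{cor-nakanishi}
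If Nakanishi's conjecture is true, then every welded knot is unknotted by wink moves, and no finitely generated non-abelian simple group contains a nontrivial left $3$-Engel element of finite order.
\end{cor}

\begin{cor}\label{cor-engel}
If every left $3$-Engel element of order two has a locally nilpotent normal closure, then the answer to Graff's question is affirmative.
\end{cor}

\noindent The proof of Theorem \ref{main} removes the bridges of a diagram one at a time, and for $n$ bridges it only involves groups with at most $n$ generators.
This gives the following unconditional result:

\begin{thm}\label{three}
Every welded knot having a diagram with at most three bridges is unknotted by wink moves.
\end{thm}

\begin{rem}
We do not decide the statements of Theorem \ref{main}, nor do we claim that they imply Nakanishi's conjecture.
Ueki \cite[\S 2.2]{Ue} attributes to Guerville-Ball\'e and Viu-Sos the assertion that every invariant of $4$-moves which factors through the knot group is constant.
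If this assertion applies to $\mathcal R(K)$, it gives (ii), and then Theorem \ref{main} gives (i) and (iii).
We have not verified it, and we do not use it.
\end{rem}

In Section \ref{wink-s} we show how wink moves remove a bridge.
In Section \ref{group-s} we study admissible groups.
Section \ref{proof-s} contains the proofs of Theorems \ref{main} and \ref{three} and of the corollaries.
In Section \ref{shape-s} we prove Proposition \ref{shape} and its version for links.

\section{Properties of wink moves}\label{wink-s}

We describe an oriented welded knot by a Gauss diagram, in which each classical crossing is a signed arrow with its tail on the over-strand and its head on the under-strand.
Adjacent tails may be exchanged.

Divide the circle of the Gauss diagram into $2n$ arcs which alternately contain no heads and no tails.
We call the arcs of the first kind \textit{bridges} and those of the second kind \textit{blocks}; either may contain no endpoints at all.
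Name the bridges $x_1,\dots,x_n$ in cyclic order.
Along the block from $x_i$ to $x_{i+1}$ we read a word $w_i$, writing $x_j^{\varepsilon}$ for the head of an arrow of sign $\varepsilon$ whose tail is on $x_j$.
The welded knot is determined by the \textit{presentation}
\[
x_1\xrightarrow{\,w_1\,}x_2\xrightarrow{\,w_2\,}\cdots\longrightarrow x_n\xrightarrow{\,w_n\,}x_1 ,
\]
and its group is $\langle x_1,\dots,x_n\mid x_{i+1}=x_i^{w_i}\rangle$, with indices modulo $n$.
We define $\mathcal R(K)$ for a welded knot as before, taking for $D$ the conjugates of the $x_i$.

The following operations and their inverses preserve the welded knot.
They are standard consequences of the arrow calculus of Meilhan and Yasuhara \cite{MY}.
\begin{itemize}
\item[(P1)] Insert $y^{\varepsilon}y^{-\varepsilon}$ in a block, where $y$ is a bridge.
\item[(P2)] Delete the first letter of the block that follows $x$, if this letter is $x^{\pm1}$.
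\item[(P3)] Split a block by a new bridge without tails, or merge two bridges separated by an empty block.
\item[(P4)] Given a block $x\xrightarrow{w}x'$, replace a letter $(x')^{\varepsilon}$ \emph{in a different block} by $w^{-1}x^{\varepsilon}w$.
\end{itemize}
Indeed, up to exchanges of tails, (P1) and (P2) are Reidemeister moves of types II and I, and (P3) does not change the Gauss diagram.
When $w=y^\delta$ is a single letter, (P4) is a move of type II followed by a move of type III:
\[
(x')^{\varepsilon}\ \longmapsto\ y^{-\delta}y^{\delta}(x')^{\varepsilon}\ \longmapsto\ y^{-\delta}x^{\varepsilon}y^{\delta}.
\]
The general case follows by splitting $w$ into letters with (P3).

In a Gauss diagram, the wink move deletes an arrow whose two endpoints enclose just the head of another arrow, and reverses the sign of that other arrow \cite[\S 1.3]{Gr}.
For a block that follows the bridge $x$, it reads
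\begin{itemize}
\item[(W)] \quad $y^{\varepsilon}x^{\delta}u\ \longleftrightarrow\ y^{-\varepsilon}u$ \qquad $(\varepsilon,\delta=\pm1)$,
\end{itemize}
where $y$ is a bridge and $u$ is a word.
The move may also be read against the orientation of the knot.
By \eqref{law} we have $x^{y^{\varepsilon}x^{\delta}}=x^{y^{-\varepsilon}}$ in an admissible group, so wink moves preserve $\mathcal R(K)$, as Graff observed.
We say that two presentations are \textit{wink-equivalent} if they are related by welded isotopy and wink moves.

The move (W) applies \eqref{law} only at the end of a block, and only to the adjacent bridge.
The next lemma removes both restrictions.
Let $F$ be the free group on the bridges.
Let $N$ be the normal closure in $F$ of the words
\[
\rho_\delta(p,r)=\bigl(p^{\,rp^{\delta}}\bigr)^{-1}\,p^{\,r^{-1}}\qquad(\delta=\pm1),
\]
where $p$ and $r$ range over all conjugates of the generators.

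\begin{lem}\label{insert}
If the word of one block is replaced by a word congruent to it modulo $N$, then the new presentation is wink-equivalent to the old one.
\end{lem}

\begin{proof}
Let $B$ be the block.
Since (P1) is available and all operations are reversible, it suffices to insert one word $\rho_\delta(p,r)$ at a given place in $B$.

\medskip
\noindent\textbf{Step 1.} Suppose that $p$ and $r$ are bridges, possibly equal.
By (P3), split the bridge $p$ into $p_0$ and $p$, separated by an empty block, with all the tails left on $p$.
By (P1) and (P3), replace this empty block by the detour
\[
p_0\xrightarrow{\ rp_0^{\delta}\ }q\xrightarrow{\ p_0^{-\delta}r^{-1}\ }p .
\]
Neither of the two new blocks is $B$.
Insert $q^{-1}q$ at the given place in $B$, and proceed as follows.
\begin{enumerate}
\item Apply (P4) to the letter $q^{-1}$. It becomes $\bigl(p_0^{\,rp_0^{\delta}}\bigr)^{-1}$.
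\item Apply (W) to the first block of the detour. Its word becomes $r^{-1}$.
\item Apply (P4) to the letter $q$. It becomes $p_0^{\,r^{-1}}$.
\item Undo the move made in (2).
\end{enumerate}
Now $q$ has no tails.
Remove it by (P3), cancel the detour by (P1), and merge $p_0$ with $p$.
The only remaining change is the insertion of $\rho_\delta(p,r)$ in $B$.

\medskip
\noindent\textbf{Step 2.} Let $p=x^g$ and $r=y^h$, where $x,y$ are bridges and $g,h$ are words.
As in Step 1, create one after the other the detours
\[
x_0\xrightarrow{\ g\ }P\xrightarrow{\ g^{-1}\ }x
\qquad\text{and}\qquad
y_0\xrightarrow{\ h\ }Q\xrightarrow{\ h^{-1}\ }y .
\]
(If $x=y$, the second detour directly follows the first.)
By Step 1 we can insert $\rho_\delta(P,Q)$ in $B$.
Use (P4) to replace each $Q^{\pm1}$ in $B$ by $(y_0^{h})^{\pm1}$, remove the second detour, and merge $y_0$ with $y$.
Then treat $P$ and the first detour in the same way.
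This leaves $\rho_\delta(x^g,y^h)$ inserted in $B$, with all other blocks as they were.
\end{proof}

The relation of a block cannot be inserted into that same block by (P4).
For a closed knot this causes no difficulty, because the other relations already make all the generators conjugate.
For $n\ge1$, consider the following statement:
\begin{itemize}
\item[$(C_n)$] If $(G,D)$ is admissible, $D$ is a single conjugacy class, and $G$ is generated by at most $n$ elements of $D$, then $G$ is cyclic.
\end{itemize}

\begin{prop}\label{bridges}
If $(C_n)$ holds, then every presentation with at most $n$ bridges is wink-equivalent to the trivial knot.
\end{prop}

\begin{proof}
We use induction on the number $m\le n$ of bridges.
If $m=1$, all letters are removed by (P2).

Let $m\ge 2$, and put $s_i=x_{i+1}^{-1}x_i^{w_i}$.
Let $G$ be the quotient of $F/N$ by the relators $s_1,\dots,s_{m-1}$; the relator $s_m$ is omitted.
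The group $G$ is admissible, and $x_1,\dots,x_m$ are conjugate in it.
By $(C_n)$ it is cyclic, so all the $x_i$ are equal in $G$.
Hence there is an integer $k$ such that $w_m^{-1}x_m^k$ is, in $F$, a product of elements of $N$ and conjugates of $s_1^{\pm1},\dots,s_{m-1}^{\pm1}$.

For $i<m$ we can insert $s_i$ anywhere in the $m$th block: insert $x_{i+1}^{-1}x_{i+1}$ by (P1), and apply (P4) to the second letter.
Together with Lemma \ref{insert}, this shows that we can replace $w_m$ by $x_m^k$ without altering the other blocks.
Now empty the $m$th block by (P2), and merge $x_m$ with $x_1$ by (P3).
We obtain a presentation with $m-1$ bridges, to which the induction hypothesis applies.
\end{proof}

\section{Properties of admissible groups}\label{group-s}

Every quotient of an admissible group is admissible.
In this section we pass first to groups generated by involutions, and then to simple groups.
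For the groups $\mathcal R(K)$, the reduction to involutions is due to Brittenham, Hermiller and Todd \cite{BHT}.
We include a short proof in the form that we need.

\begin{lem}\label{squares}
Let $(G,D)$ be admissible, and let $p,r\in D$.
Then $r^4$ commutes with $p$, and $r^2$ commutes with $p^2$.
\end{lem}

\begin{proof}
Put $p_k=p^{\,r^k}$.
By \eqref{law} for the pair $(p_k,r)$, conjugation by $p_k^{\pm1}$ exchanges $p_{k-1}$ and $p_{k+1}$.
In particular $p_2=p_0^{\,p_1}=p_0^{\,p_1^{-1}}$ and $p_{-2}=p_0^{\,p_{-1}}$.
Conjugating $p_2=p_0^{\,p_1}$ by $p_0$, we get $p_2^{\,p_0}=p_{-2}$.
On the other hand, \eqref{law} for the pair $(p_0,p_1)$ says that $p_2^{\,p_0}=p_2$.
Thus $p_2=p_{-2}$, which is the first claim.

Since conjugation by $p_0$ exchanges $p_1$ and $p_{-1}$, the element $p_0^2$ commutes with $p_1$.
Therefore $(p^2)^{r^2}=p_2^2=(p_0^2)^{p_1}=p^2$.
\end{proof}

For an admissible pair $(G,D)$, let $A$ be the normal subgroup generated by the squares of the elements of $D$, and put $\overline G=G/A$.
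When $p^2=r^2=1$, the relation \eqref{law} says that $p$ commutes with $rpr$, that is,
\begin{equation}\label{four}
(pr)^4=1 .
\end{equation}
So the images in $\overline G$ of any two elements of $D$ generate a quotient of the dihedral group of order eight.

\begin{lem}\label{finite}
Let $(G,D)$ be admissible, with $G$ finitely generated and $D$ a single conjugacy class.
If $\overline G$ is finite, then $G$ is cyclic.
\end{lem}

\begin{proof}
The Baer--Suzuki theorem \cite{AL} states that a conjugacy class of a finite group generates a $2$-group if every two of its elements do.
Hence $\overline G$ is a $2$-group.
By Lemma \ref{squares}, the group $A$ is abelian and the subgroup $Z=\langle r^4\mid r\in D\rangle$ is central in $G$.
The group $A$ has finite index in $G$, so it is finitely generated, and $A/Z$ is a finite elementary abelian $2$-group.
Thus $G/Z$ is a finite $2$-group, and $G$ is nilpotent.
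The abelianization of $G$ is cyclic because $D$ is a single class, and a nilpotent group with cyclic abelianization is cyclic.
\end{proof}

Let $a$ be an involution in any group, and let $c=[g,a]=a^ga$.
Then $c^a=c^{-1}$, so $[c,a]=c^{-2}$ and
\begin{equation}\label{engel}
[[[g,a],a],a]=[g,a]^4=(a^ga)^4 .
\end{equation}
Comparing with \eqref{four}, we see that $a$ is left $3$-Engel exactly when its conjugacy class satisfies \eqref{law}.

\begin{prop}\label{simple}
Statement \textup{(iii)} of Theorem \ref{main} holds if and only if $(C_n)$ holds for every $n$.
\end{prop}

\begin{proof}
Suppose that $S$ is a finitely generated non-abelian simple group with a left $3$-Engel automorphism $a$ of order two.
Let $G=S\rtimes\langle a\rangle$, and let $D$ be the conjugacy class of $a$.
The subgroup $[S,a]$ is nontrivial and normal in $S$, so it equals $S$.
Hence $D$ generates $G$, and so does some finite subset of $D$.
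By \eqref{engel}, the pair $(G,D)$ is admissible.
As $G$ is not cyclic, some $(C_n)$ fails.

Conversely, suppose that $(G,D)$ is a counterexample to some $(C_n)$.
By Lemma \ref{finite}, the group $\overline G$ is infinite.
Replacing $G$ by $\overline G$, we may assume that $G$ is infinite and that $D$ is the class of an involution $a$.
Let $M$ be the commutator subgroup of $G$.
Then $G=M\langle a\rangle$, so $M$ has index at most two.
In particular $M$ is infinite and finitely generated.

The group $M$ is perfect.
Otherwise $M'M^{\ell}$ is a proper characteristic subgroup of finite index in $M$ for some prime $\ell$.
Then $G/M'M^{\ell}$ is finite and non-abelian, contrary to Lemma \ref{finite}.

Since $M$ is finitely generated, it has a maximal proper normal subgroup $H$.
The quotient $S=M/H$ is finitely generated, simple and non-abelian.
We claim that $H^a=H$.
If not, then $M=HH^a$, so any $s\in S$ is the image of some $g\in H^a$.
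We have $g^a\in H$, and hence $[g,a]=g^{-1}g^a$ maps to $s^{-1}$.
Since $[g,a]^4=(a^ga)^4=1$, the group $S$ has exponent dividing four.
By Sanov's theorem \cite{Sa}, a finitely generated group of exponent dividing four is finite.
Then $S$ is a finite $2$-group, which is impossible.
This proves the claim.

Therefore $H$ is normal in $G$, and $G$ acts on $S$ by conjugation.
If $a$ acted trivially, then so would its normal closure $G$, and $S$ would be abelian.
Hence $a$ induces an automorphism of $S$ of order two.
It satisfies $[s,a]^4=1$ for all $s\in S$, so it is left $3$-Engel by \eqref{engel}.
Thus (iii) fails.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-s}

We use the following theorem of Gonz\'alez-Acu\~na \cite{GA}, in the form proved by Johnson \cite{Jo}:
if a group $G$ is generated by finitely many conjugates of an element $\mu$, then there are a knot $K$ in $S^3$ and an epimorphism from its group onto $G$ which sends a meridian to $\mu$.

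\begin{proof}[Proof of Theorem \ref{main}]
Assume (i).
Wink moves preserve $\mathcal R(K)$, and this group is infinite cyclic for the trivial knot.
So (ii) holds.

Assume (ii), and let $(G,D)$ be as in $(C_n)$.
Choose a classical knot $K$ whose group maps onto $G$ with a meridian going into $D$.
Since $(G,D)$ is admissible, this map factors through $\mathcal R(K)$, and so $G$ is cyclic.
Thus $(C_n)$ holds for every $n$, and (iii) follows from Proposition \ref{simple}.

Assume (iii).
Then $(C_n)$ holds for every $n$ by Proposition \ref{simple}, and (i) follows from Proposition \ref{bridges}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nakanishi}]
Since $4$-moves preserve $\mathcal R(K)$ \cite{DS}, Nakanishi's conjecture implies (ii), and hence (i) and (iii).
Suppose that a finitely generated non-abelian simple group $S$ contains a left $3$-Engel element $a\ne1$ of finite order.
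Powers of left $3$-Engel elements are left $3$-Engel \cite{Ab}, so we may assume that the order of $a$ is prime.
If it is odd, the normal closure of $a$ is locally nilpotent by \cite{JT}.
This normal closure is $S$, so $S$ is nilpotent, a contradiction.
If the order is two, conjugation by $a$ contradicts (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-engel}]
Suppose that $S$ and $a$ violate (iii).
As in the proof of Proposition \ref{simple}, the normal closure of $a$ in $S\rtimes\langle a\rangle$ contains $S$, so it is not locally nilpotent.
Thus the hypothesis implies (iii), and therefore (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{bridges} it suffices to prove $(C_3)$.
A \textit{sandwich group} of rank three is a group with three generators such that any two conjugates of these generators generate a nilpotent group of class at most two.
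Traustason \cite{Tr} proved that every such group is nilpotent; for involutions, see also \cite{BHT}.
If $(G,D)$ is as in $(C_3)$, then $\overline G$ is such a group by \eqref{four}.
Being nilpotent and generated by finitely many elements of finite order, $\overline G$ is finite.
So $G$ is cyclic by Lemma \ref{finite}.
\end{proof}

\section{Regions with three or more sides}\label{shape-s}

A shape obtained from another by deleting some, but not all, of its signs will be called a \textit{subshape}.

\begin{lem}\label{sub}
A region crossing change at a region whose shape is a subshape of $\epsilon$ is realized by Reidemeister moves of type I and one region crossing change at a region of shape $\epsilon$.
\end{lem}

\begin{proof}
On any side of the region, make a kink whose loop lies outside the region.
This adds one crossing to the boundary of the region, and we may choose its sign.
Repeat until the shape is $\epsilon$.
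After the region crossing change the added crossings are still kinks, and we remove them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
Fix a shape of length at least three.
Let $W$ be the set of braids in $B_3=\langle\sigma_1,\sigma_2\rangle$ that can be inserted into three parallel strands by region crossing changes of this shape, their inverses and Reidemeister moves.
It is a normal subgroup of $B_3$.

The triangle in the diagram $\sigma_1^{a}\sigma_2^{b}\sigma_1^{c}$ $(a,b,c=\pm1)$ has shape $\pm(a,-b,c)$.
Up to rotation and an overall change of signs, every shape of length three is $(+,+,+)$ or $(+,-,+)$.
By Lemma \ref{sub}, we can therefore switch all three crossings of $\beta$, where $\beta$ is one of $\sigma_1\sigma_2^{-1}\sigma_1$ and $\sigma_1\sigma_2\sigma_1$.
The result is $\beta^{-1}$, so $\beta^2\in W$.
Both shapes have $(+,+)$ as a subshape, so $\sigma_1^4\in W$ as well.

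The full twist $\tau=(\sigma_1\sigma_2\sigma_1)^2=(\sigma_2\sigma_1^2)^2$ lies in $W$ in either case.
Indeed, for $\beta=\sigma_1\sigma_2^{-1}\sigma_1$ the braid $\beta^{-2}$ is conjugate to $(\sigma_2\sigma_1^{-2})^2$, which is congruent to $\tau$ modulo $\sigma_1^4$.
Put $u=\sigma_1\sigma_2\sigma_1$ and $v=\sigma_1\sigma_2$.
Then $B_3/W$ is a quotient of
\[
\langle u,v\mid u^2=v^3=(v^{-1}u)^4=1\rangle\cong S_4 .
\]
The permutation of $\sigma_1\sigma_2^{-1}$ is a $3$-cycle, so the order of this braid in $S_4$ is a multiple of three, and hence equals three.
Thus $(\sigma_1\sigma_2^{-1})^3\in W$, which means that we can exchange $\sigma_1\sigma_2^{-1}\sigma_1$ and $\sigma_2\sigma_1^{-1}\sigma_2$.
This is the $\Delta$-move, which is an unknotting operation by Murakami and Nakanishi \cite{MN}.
\end{proof}

Cheng \cite{Ch} showed that region crossing changes trivialize a link diagram exactly when each component has even linking number with the union of the others.
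The same parities classify links for each single shape:

\begin{cor}
Fix a shape of length at least three.
Two ordered oriented links $K_1\cup\dots\cup K_m$ and $K_1'\cup\dots\cup K_m'$ are related by region crossing changes of this shape, their inverses and Reidemeister moves if and only if
\[
\sum_{j\ne i}\operatorname{lk}(K_i,K_j)\equiv\sum_{j\ne i}\operatorname{lk}(K'_i,K'_j)\pmod 2\qquad\text{for all } i .
\]
\end{cor}

\begin{proof}
Going around a region, we pass between $K_i$ and the other components an even number of times.
This proves necessity.

For sufficiency, consider the graph on $\{1,\dots,m\}$ whose edges are the pairs on which the linking numbers of the two links differ in parity.
All its vertices have even degree, so it is a sum of triangles modulo two.
For each triangle, insert the full twist $\tau\in W$ on three strands from the corresponding components.
All linking numbers then agree modulo two, and $4$-moves make them equal.
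Links with the same linking numbers are related by $\Delta$-moves \cite{MN}.
\end{proof}

\end{document}
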